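\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\def\PG{\mathrm{PG}}
\def\Fq{\mathbb{F}_q}
\def\Fn{\mathbb{F}_{q^n}}
\def\Tr{\mathrm{Tr}}
\def\rank{\mathrm{rank}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\LL{\mathcal{L}}
\def\la{\langle}
\def\ra{\rangle}

\title{Rank-metric codes and projected subgeometries:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sheekey and Van de Voorde proved that the linear set defined by an
$\Fn$-linear rank-metric code is the projection of the subgeometry of rank one
maps from the dual code. We obtain their theorem, for subspaces as well as for
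point sets, by applying the first isomorphism theorem to a single linear map.
The same map gives the weights of the linear set, and with them the
characterisation of MRD codes.
\end{abstract}

{\bf Keywords:} rank-metric code, linear set, subgeometry, Delsarte dual

\section{Introduction}

A $k$-dimensional $\Fn$-space $\C$ of $\Fq$-linear maps on $\Fn$ gives rise to
linear sets in two ways. One can evaluate a basis $f_1,\ldots,f_k$ of $\C$,
which produces a linear set $L_{f_1,\ldots,f_k}$ in $\PG(k-1,q^n)$. One can
also regard $\C$, or its dual, as a subspace of $\PG(n-1,q^n)$, and project from
it the subgeometry $\Sigma$ of rank one maps. These constructions go back to
\cite[Section 5]{Sheekey} and \cite{Lunardon}, and the description of linear
sets as projected subgeometries to \cite{LP}. The main theorem of Sheekey and
Van de Voorde \cite[Theorem 3.4]{SV} links the two:
\[
L_{f_1,\ldots,f_k}\cong\Sigma/\Omega(\C)^\perp,
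\]
and likewise for the underlying $\Fq$-subspaces.

The proof in \cite{SV} chooses a complement of $\C^\perp$ and a basis of it,
derives linear equations for the coordinates of a projected point, shows that
the matrix of these equations is non-singular, and appeals to an earlier
proposition on changes of basis. In this note we keep one idea from that proof,
namely taking dot products with the $f_i$, and apply it to the whole space
instead of to a complement. The vertex of the projection then appears as a
kernel, and there are no equations to solve. No result on linear sets or on
codes is used.

The tool is a familiar one: our map is the syndrome map of the code $\C^\perp$.
Quotient spaces have also been used for linear sets before. They show in
\cite{NPZZ} that the axis of a projection is immaterial, and they define the
Delsarte dual of an $\Fq$-subspace in \cite{CMPZ}. The closest later work we
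know is that of Borello, Polverino and Zullo \cite[Section 2]{BPZ}, who describe
a code in $\mathbb{F}_{q^m}^n$ and its dual by projections of a subgeometry. We
have compared our proof step by step only with that of \cite{SV}. In particular,
we have not checked how near the argument of \cite{BPZ} comes to it, and we
claim no priority for the use of the quotient map. What we offer is a direct
proof of the full statement of \cite{SV}, which needs no translation into vector
codes (see Remark \ref{rem:vector}).

Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:main} contains
the proof. In Section \ref{sec:weights} we read off the connection with MRD
codes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Linear sets and projections}

We write $V(k,q^n)=\Fn^k$, and $\la u\ra$ for the $\Fn$-span of a vector $u$.
An $\Fq$-subspace $U$ of an $\Fn$-vector space $E$ defines the {\it linear set}
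\[
L(U)=\{\la u\ra:u\in U,\ u\neq0\}
\]
in $\PG(E)$, of {\it rank} $\dim_{\Fq}U$. The {\it weight} of an $\Fn$-subspace
$H$ of $E$ is $\dim_{\Fq}(U\cap H)$. For subspaces or point sets, the symbol
$\cong$ means that an $\Fn$-linear isomorphism of the ambient vector spaces
carries one onto the other.

\begin{definition}
Let $Y$ be an $\Fn$-subspace of $E$. For an $\Fq$-subspace $W$ of $E$, and for
a point set $S$ of $\PG(E)$ disjoint from $\PG(Y)$, put
\[
W/Y=\{w+Y:w\in W\},\qquad S/\PG(Y)=\{\la v+Y\ra:\la v\ra\in S\}.
\]
These lie in $E/Y$ and $\PG(E/Y)$ respectively.
\end{definition}

If $Z$ is any complement of $Y$, the isomorphism $Z\to E/Y$, $z\mapsto z+Y$,
identifies the projection of $S$ from $\PG(Y)$ onto $\PG(Z)$ with $S/\PG(Y)$.

\subsection{Linearised polynomials and duality}

Let $V$ be the space of $\Fq$-linear maps from $\Fn$ to itself. Each has a
unique expression $f(x)=\sum_{i=0}^{n-1}a_ix^{q^i}$ with $a_i\in\Fn$, and we
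identify $f$ with $(a_0,\ldots,a_{n-1})\in V(n,q^n)$. For an $\Fq$-subspace $W$
of $V$ we follow \cite{Lunardon,SV} and write $\Omega(W)$ for $L(W)$.

Let $f\cdot g$ be the dot product of coefficient vectors, and $\Tr$ the trace
from $\Fn$ to $\Fq$. The {\it Delsarte dual} of an $\Fn$-subspace $\C$ of $V$ is
\[
\C^\perp=\{v\in V: f\cdot v=0\text{ for all }f\in\C\},
\]
and $\Omega(\C)^\perp$ stands for $\Omega(\C^\perp)$. The form $\Tr(f\cdot g)$
gives the same dual, because $\C$ is closed under multiplication by $\Fn$.

For $\beta\in\Fn$, let $\bar\beta=(\beta,\beta^q,\ldots,\beta^{q^{n-1}})$ be the
coefficient vector of $\Tr(\beta x)$. The maps of rank one are the $a\bar\beta$
with $a,\beta\in\Fn^\ast$. They define the subgeometry
\[
\Sigma=\Omega(V_0),\qquad\text{where }V_0=\{\bar\beta:\beta\in\Fn\}.
\]
As observed in \cite{SV}, the dot product with $\bar\beta$ is evaluation at
$\beta$:
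\begin{equation}\label{eq:eval}
f\cdot\bar\beta=\sum_{i=0}^{n-1}a_i\beta^{q^i}=f(\beta).
\end{equation}

\begin{definition}
For $f_1,\ldots,f_k\in V$, put
\[
U_{f_1,\ldots,f_k}=\{(f_1(\beta),\ldots,f_k(\beta)):\beta\in\Fn\},\qquad
L_{f_1,\ldots,f_k}=L(U_{f_1,\ldots,f_k}).
\]
For an $\Fn$-subspace $\C$ of $V$, let $\LL_\C$ be the family of all
$L_{f_1,\ldots,f_k}$ with $f_1,\ldots,f_k$ a basis of $\C$.
\end{definition}

\section{Linear sets from codes}\label{sec:main}

\subsection{The projection theorem}

\begin{theorem}[{\cite[Theorem 3.4]{SV}}]\label{thm:main}
Suppose that $f_1,\ldots,f_k$ is a basis of an $\Fn$-subspace $\C$ of $V$, and
that $\Omega(\C)^\perp\cap\Sigma=\emptyset$. Then
\[
U_{f_1,\ldots,f_k}\cong V_0/\C^\perp\qquad\text{and}\qquad
L_{f_1,\ldots,f_k}\cong\Sigma/\Omega(\C)^\perp.
\]
Moreover, $\Sigma/\Omega(\C)^\perp\in\LL_\C$ for every choice of linear
coordinates on $V/\C^\perp$.
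\end{theorem}

\begin{proof}
Consider the $\Fn$-linear map
\[
\Phi:V\to V(k,q^n),\qquad v\mapsto(f_1\cdot v,\ldots,f_k\cdot v).
\]
Its kernel is $\C^\perp$ because the $f_i$ span $\C$, and it is onto because
they are independent. So it induces an isomorphism $V/\C^\perp\to V(k,q^n)$,
under which, by \eqref{eq:eval},
\[
\bar\beta+\C^\perp\longmapsto(f_1(\beta),\ldots,f_k(\beta)).
\]
This is the first assertion. By hypothesis these vectors are nonzero for
$\beta\neq0$, and passing to points gives the second. Any other coordinates on
$V/\C^\perp$ are given by $v+\C^\perp\mapsto\Phi(v)A$ with $A$ invertible, and
this is the same construction for the basis $(f_1,\ldots,f_k)A$ of $\C$.
\end{proof}

\begin{remark}\label{rem:unique}
The vectors $\bar\beta$ span $V$, since by \eqref{eq:eval} only the zero map is
orthogonal to all of them. Hence $\Phi$ is the only $\Fn$-linear map that sends
each $\bar\beta$ to $(f_1(\beta),\ldots,f_k(\beta))$. The matrix
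$(f_j\cdot g_i)$ in the proof of \cite{SV} represents the restriction of $\Phi$
to the complement $\la g_1,\ldots,g_k\ra$ chosen there.
\end{remark}

\begin{remark}\label{rem:vector}
To deduce Theorem \ref{thm:main} from a statement about vector codes, one would
choose trace-dual bases $(b_i)$ and $(b_i^\ast)$ of $\Fn$ over $\Fq$, evaluate
$\C$ on the first and $\C^\perp$ on the second, verify that
$f\cdot g=\sum_if(b_i)g(b_i^\ast)$, and identify $V_0$ with $\Fq^n$. Identity
\eqref{eq:eval} replaces all of these steps.
\end{remark}

\subsection{The choice of $V_0$}

In \cite{SV}, $V_0$ is described only as an $\Fq$-subspace with
$\Omega(V_0)=\Sigma$. Theorem \ref{thm:main} exhibits one such subspace that
works, and we now check that every other one does too. The reason is a
classical fact on spaces of rank one maps (compare \cite[Section 4]{CMPZ}),
whose proof we include.

\begin{proposition}\label{prop:V0}
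If $W$ is an $\Fq$-subspace of $V$ with $\Omega(W)=\Sigma$, then $W=\alpha V_0$
for some $\alpha\in\Fn^\ast$. Consequently Theorem \ref{thm:main} holds with $W$
in place of $V_0$.
\end{proposition}

\begin{proof}
If $n=1$ then $W=V=V_0$, so let $n\geq2$. Suppose that $a\bar\beta$ and
$b\bar\gamma$ are elements of $W$ defining different points. Then $\beta$ and
$\gamma$ are independent over $\Fq$, so $x\mapsto(\Tr(\beta x),\Tr(\gamma x))$
maps onto $\Fq^2$, and $a\bar\beta+b\bar\gamma$ has image $a\Fq+b\Fq$. This sum
lies in $W$ and so has rank at most one. Thus the two maps have the same image
$a\Fq=b\Fq$.

Since $\Sigma$ has more than one point, it follows that all nonzero elements of
$W$ have the same image $\alpha\Fq$, whence $W\subseteq\alpha V_0$. Conversely,
for each $\beta\neq0$ the space $W$ contains a nonzero multiple $a\bar\beta$.
Here $a\Fq=\alpha\Fq$, so $\alpha\bar\beta\in W$. Finally, multiplication by
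$\alpha$ on $V/\C^\perp$ carries $V_0/\C^\perp$ onto $W/\C^\perp$.
\end{proof}

\section{Weights and MRD codes}\label{sec:weights}

We keep the notation and hypothesis of Theorem \ref{thm:main}, and put
$U=U_{f_1,\ldots,f_k}$. The hypothesis makes $\beta\mapsto\Phi(\bar\beta)$ an
$\Fq$-linear bijection from $\Fn$ to $U$, so $L(U)$ has rank $n$. By Remark
\ref{rem:unique}, $L(U)$ spans $\PG(k-1,q^n)$. The following formula is
\cite[Proposition 4.2]{SV} when $r=1$; for general $r$ compare the geometric
description of generalised rank weights in \cite{Ran}.

\begin{proposition}\label{prop:weights}
The map $\D\mapsto\Phi(\D^\perp)$ is a bijection from the $r$-dimensional
$\Fn$-subspaces of $\C$ to the $\Fn$-subspaces of codimension $r$ in
$V(k,q^n)$. The weight of $\Phi(\D^\perp)$ is
$\dim_{\Fq}\bigcap_{g\in\D}\ker g$.
\end{proposition}

\begin{proof}
The spaces $\D^\perp$ are exactly the subspaces of codimension $r$ in $V$ that
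contain $\C^\perp=\ker\Phi$, which gives the bijection. Moreover,
$\Phi(\bar\beta)\in\Phi(\D^\perp)$ if and only if $\bar\beta\in\D^\perp$. By
\eqref{eq:eval} this says that $g(\beta)=0$ for all $g\in\D$.
\end{proof}

Recall that $\C$ is an {\it MRD code} if its nonzero elements have rank at least
$n-k+1$, and that $L(U)$ is {\it scattered with respect to hyperplanes} if every
hyperplane has weight at most $k-1$.

\begin{corollary}[{\cite[Corollary 4.4]{SV}}]
The code $\C$ is MRD if and only if $L(U)$ is scattered with respect to
hyperplanes.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:weights} with $r=1$, the weights of the hyperplanes
are the numbers $n-\rank(g)$ with $0\neq g\in\C$.
\end{proof}

\end{document}
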